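# Computing the Second Moment and the Error Probability of a Lattice Is #P-Hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** A lattice is rated as a quantizer by its normalized second moment, and as a code for the Gaussian channel by its error probability. The known general algorithms for evaluating these quantities exactly take exponential time, but to our knowledge no hardness result was known for the second moment, or for the error probability at a fixed distance from capacity. We show that both are #P-hard to compute. For the second moment this holds even when the Gram matrix has polynomially bounded integer entries. It also holds for a family of lattices whose closest points can be found in a linear number of arithmetic operations. For the error probability it holds at every fixed volume-to-noise ratio. Conversely, a #P oracle suffices to compute both quantities to any number of bits. In dimension $N$ the second moment remains #P-hard at relative precision $2^{-N^\varepsilon}$, for every $\varepsilon>0$, but not at inverse polynomial precision unless the polynomial hierarchy collapses.

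## I. Introduction

Two integrals over the Voronoi cell govern the use of a lattice in communication. The second moment of the cell gives the distortion of the lattice as a high-resolution quantizer [1]. The Gaussian measure of the cell gives the probability of correct decoding on the unconstrained additive white Gaussian noise channel [2], [3].

Exact values are usually obtained by constructing the cell, whose description can be exponentially large [4], [5]. It is natural to ask whether this cost is inherent. Hardness of polytope volume does not answer the question, since the volume of a Voronoi cell is a determinant. Nor does hardness of decoding, since the difficult targets may occupy a negligible part of space. Indeed, the flow lattice of a graph can have exponentially many Voronoi facets, and yet its second moment has an efficiently computable formula [6].

We show that for general lattices no such formula exists, unless every #P function is computable in polynomial time. The results are as follows.

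### A. The Second Moment

Computing the mean squared quantization error of an $N$-dimensional lattice is #P-hard, even for integer Gram matrices with entries of size $O(N^4)$ (Theorem 1). With entries written in binary, it is #P-hard already for body-centered orthogonal lattices (Theorem 2). These are decoded by rounding twice and comparing the results, so the difficulty does not come from the decoder.

### B. The Error Probability

Fix any volume-to-noise ratio: below, at or above capacity. Computing a prescribed number of bits of the error probability at this ratio is #P-hard (Theorem 3).

### C. The Role of Precision

Both high-precision problems can be solved with a #P oracle, which determines their complexity up to polynomial-time Turing reductions. Inverse polynomial relative precision for the second moment needs only an NP oracle and randomness (Theorem 4).

All three hardness proofs use one construction. We stack shifted copies of a lattice and vary the spacing between the layers. At a critical spacing, layers that are two steps apart begin to share Voronoi facets. This creates a singular term in both figures of merit. Its coefficient can be isolated by a few evaluations, and it can be made to encode a counting problem.

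Section II fixes notation and Section III lists earlier work. Section IV analyzes the construction. Sections V and VI treat the second moment and the error probability, Section VII gives the upper bounds, and Section VIII concludes.

## II. Definitions

### A. Notation

A lattice of dimension $N$ is specified by a rational positive definite Gram matrix $A$. We write $A[x]=x^TAx$ and $x_+=\max(x,0)$. In lattice coordinates, the squared distance from $y$ to the lattice is

$$f_A(y)=\min_{z\in\mathbb Z^N}A[y-z].$$

The Voronoi cell $V=\{x: f_A(x)=A[x]\}$ is a rational polytope of volume $1$ that tiles space. The symbols $\mathbb E$ and $\Pr$ refer to a uniform point of $\mathbb R^N/\mathbb Z^N$, or equivalently of $V$.

### B. The Figures of Merit

The mean squared error and the normalized second moment are

$$U(A)=\mathbb E f_A,\qquad G(A)=\frac{U(A)}{N(\det A)^{1/N}}.$$

The number $U(A)$ is rational. It satisfies $U(cA)=cU(A)$ and $U(A\oplus A')=U(A)+U(A')$, and $U(I_N)=N/12$.

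For noise variance $\sigma^2$ per dimension, the volume-to-noise ratio is $\mu=(\det A)^{1/N}/(2\pi e\sigma^2)$ [3]. Capacity corresponds to $\mu=1$. The error probability $P_e(A,\mu)$ is the probability that the noise leaves the Voronoi cell. Passing to lattice coordinates gives

$$1-P_e(A,\mu)=(e\mu)^{N/2}\,\mathbb E\, e^{-\beta f_A},\qquad \beta=\frac{\pi e\mu}{(\det A)^{1/N}}.\tag{1}$$

All hardness statements refer to deterministic polynomial-time Turing reductions.

## III. Previous Results

### A. Complexity of Lattice Parameters

The closest vector problem is NP-hard [7]. The complexity of the covering radius is studied in [8] and [9]. Charles [10] proved #P-hardness of counting lattice vectors of a given length.

The closest result to ours is that of Dutour Sikirić, Schürmann and Vallentin [5]. They proved that counting the vertices of a Voronoi cell is #P-hard, and gave an algorithm for the second moment in low dimensions.

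Allen and Agrell [11], [12] studied the second moment of layered lattices, including its changes of analytic form as the spacing varies. Dyer and Frieze [13] proved that polytope volume is #P-hard using a cube cut by a halfspace. Our proof of Theorem 2 adapts their argument.

### B. Facts Used in the Proofs

For a finite poset $P$, let $e(P)$ be its number of linear extensions, with $e(\emptyset)=1$.

- **(F1)** Computing $e(P)$ is #P-hard [14].
- **(F2)** The polytope of all $x\in\mathbb R_+^P$ with $\sum_{i\in C}x_i\le1$ for every chain $C$ has volume $e(P)/|P|!$ [15].
- **(F3)** Counting the subsets of a list of positive integers that have a given sum is #P-hard. This is the equality form of the counting knapsack problem used in [13].
- **(F4)** $\mathrm{PH}\subseteq\mathrm P^{\#\mathrm P}$ [16], and $\#\mathrm P^{\mathrm{NP}}\subseteq\mathrm{FP}^{\#\mathrm P}$ [17].

## IV. Layered Lattices

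### A. Dependence on the Spacing

Let $A$ be an $m\times m$ Gram matrix, let $t=(\frac12,\dots,\frac12)$, and let $w>0$. Define

$$A_w=\begin{pmatrix}A&At\\ t^TA&A[t]+w\end{pmatrix},\qquad\text{so that}\qquad A_w[(z,k)]=A[z+kt]+wk^2 .$$

This lattice consists of copies of the lattice $A$ at spacing $\sqrt w$, with alternate copies shifted by $t$. Its determinant is $\det A_w=w\det A$. Put $f=f_A$ and

$$\Delta(y)=f(y-t)-f(y),\qquad R(w)=\mathbb E(\Delta-w)_+^2 .$$

Since $2t\in\mathbb Z^m$, we have $\Delta(y-t)=-\Delta(y)$. In particular, $\Delta$ has a symmetric distribution.

**Lemma 1.** *At a uniform point, $f_{A_w}$ is distributed as*

$$\min\{f(y)+ws^2,\ f(y-t)+w(1-s)^2\},\tag{2}$$

*where $y\in\mathbb R^m/\mathbb Z^m$ and $s\in[0,1]$ are independent and uniform. Moreover,*

$$\Phi(w):=4w\big(U(A_w)-U(A)\big)-\frac{w^2}{3}=2R(w)-\mathbb E\Delta^2 .\tag{3}$$

*Proof.* Write the uniform point as $(y-st,s)$ with $s\in[0,1]$. Then $y$ is uniform modulo $\mathbb Z^m$ and independent of $s$, and

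$$f_{A_w}=\min_{k\in\mathbb Z}\ \big(f(y-kt)+w(s-k)^2\big).$$

The first term depends only on the parity of $k$. The even and odd integers nearest to $s$ are $0$ and $1$. This proves (2).

The average of the two entries of (2) has mean $U(A)+w/3$. Their difference is $\Delta+w(1-2s)$, and

$$\int_0^1|\Delta+w(1-2s)|\,ds=\frac{w^2+\Delta^2-(|\Delta|-w)_+^2}{2w}.$$

Now use $\min(a,b)=\frac12(a+b)-\frac12|a-b|$ and $\mathbb E(|\Delta|-w)_+^2=2R(w)$. ∎

For example, take $A=(1)$ and $w=3/4$. Then $\mathbb E\Delta^2=1/48$ and $R(w)=0$, so (3) gives $U=5/36$, the known value for the hexagonal lattice.

### B. Encoding a Poset

Let $P$ be a poset on $\{1,\dots,n\}$, with $n\ge1$, and let $E$ be its set of unordered incomparable pairs. Define an integer matrix $A$, indexed by $0,1,\dots,n$, by

$$A[x]=5n^2\|x\|_2^2+2\sum_{\{i,j\}\in E}(x_ix_j-x_0x_i-x_0x_j).\tag{4}$$

The second term has absolute value at most $3n^2\|x\|_\infty^2$. Hence the eigenvalues of $A$ lie in $[2n^2,8n^2]$. Set

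$$d=A[t]=\frac{5n^2(n+1)}4-\frac{|E|}2,\qquad J(P)=\sum_{X\subseteq P}e(X)\,e(P\setminus X),$$

where subsets carry the induced order. The sum $J(P)$ also appears in the volume formula for double chain polytopes [18]. It is an integer and is at most $2^nn!$.

**Lemma 2.** *For the matrix (4) we have $|\Delta|\le d$. For $0\le u\le 1/(6n)$,*

$$\Pr\{\Delta\ge d-u\}=\frac{2J(P)\,u^{n+1}}{(n+1)!\,\det A},\tag{5}$$

*and $f\le u$ on this event. Consequently, for $0\le\delta\le1/(6n)$,*

$$R(d-\delta)=\frac{4J(P)\,\delta^{n+3}}{(n+3)!\,\det A}.\tag{6}$$

*Proof.* We first find the shortest vectors of the coset $t+\mathbb Z^{n+1}$. Consider $v=\sigma/2$ with $\sigma\in\{\pm1\}^{n+1}$, and put $z_i=(1-\sigma_0\sigma_i)/2\in\{0,1\}$. Then

$$\sigma_i\sigma_j-\sigma_0\sigma_i-\sigma_0\sigma_j=4z_iz_j-1,$$

and therefore

$$A[v]=d+2\sum_{\{i,j\}\in E}z_iz_j .$$

Every other vector of the coset has $r=\|v\|_\infty\ge3/2$. For such a vector,

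$$A[v]\ge 5n^2\left(\frac n4+r^2\right)-3n^2r^2\ge d+n^2\left(2r^2-\frac54\right)\ge d+r .$$

So the minimum over the coset is $d$, and it is attained exactly on

$$S=\Big\{\pm\Big(t-\sum_{i\in C}e_i\Big):\ C\text{ a chain of }P\Big\}.$$

Here the empty chain is allowed. We have also shown that

$$A[v]-d\ge\|v\|_\infty\qquad\text{for all }v\in(t+\mathbb Z^{n+1})\setminus S.\tag{7}$$

Next we identify the event in (5). For $x\in V$ put $\xi=2Ax$. Then

$$\Delta(x)=\min_{v\in t+\mathbb Z^{n+1}}\big(A[v]-\langle v,\xi\rangle\big).\tag{8}$$

Taking $v=\pm t$ gives $\Delta\le d$, and $\Delta\ge-d$ follows from $\Delta(y-t)=-\Delta(y)$. Let

$$K=\{\xi:\ |\langle v,\xi\rangle|\le1\text{ for all }v\in S\}.$$

The set $S$ contains $t$ and $t-e_i$ for every $i\ge1$. Thus each $\xi\in K$ has $|\xi_i|\le2$ for $i\ge1$ and $|\xi_0|\le2n+2$. In particular, $\|\xi\|_1\le6n$.

We claim that for $u\le1/(6n)$,

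$$\{x\in V:\Delta(x)\ge d-u\}=\{x:\ 2Ax\in uK\}.\tag{9}$$

The inclusion from left to right follows from (8) with $v\in S$. Conversely, let $\xi=2Ax\in uK$, so that $\|\xi\|_1\le1$. For every nonzero integer vector $z$ we have $\langle z,\xi\rangle\le\|z\|_\infty\le A[z]$, and hence $x\in V$. By (7), the terms of (8) with $v\notin S$ are at least $d$. The terms with $v\in S$ are at least $d-u$. This proves (9). On this set,

$$f(x)=\tfrac14\,\xi^TA^{-1}\xi\le\frac{(6nu)^2}{8n^2}\le u .$$

It remains to compute the volume of $K$. Replace the coordinate $\xi_0$ by $\eta=\langle t,\xi\rangle$, so that $d\xi_0=2\,d\eta$. The constraints become $|\eta-\sum_{i\in C}\xi_i|\le1$ for all chains $C$. For fixed $\xi'=(\xi_1,\dots,\xi_n)$, the admissible $\eta$ form an interval of length $(2-W(\xi'))_+$, where

$$W(\xi')=\max_C\sum_{i\in C}\xi_i-\min_C\sum_{i\in C}\xi_i .$$

Since $W$ is a norm on $\mathbb R^n$,

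$$\operatorname{vol}K=2\int(2-W)_+\,d\xi'=\frac{2^{n+2}}{n+1}\operatorname{vol}\{W\le1\}=\frac{2^{n+2}}{(n+1)!}\int e^{-W}d\xi' .$$

Consider the orthant where $\xi_i>0$ exactly for $i\in X$. Subsets of chains are chains. So on this orthant $W$ is the largest weight of a chain in $X$ plus the largest weight of a chain in $P\setminus X$, with weights $|\xi_i|$. The integral over the orthant therefore factors, and by (F2) it equals $e(X)e(P\setminus X)$. Summing over $X$ gives $\int e^{-W}=J(P)$.

By (9), the probability in (5) equals $u^{n+1}\operatorname{vol}K/(2^{n+1}\det A)$, which proves (5). Finally, (6) follows from

$$R(d-\delta)=2\int_0^\delta(\delta-u)\Pr\{\Delta\ge d-u\}\,du. \qquad ∎$$

**Lemma 3.** *Computing $J(P)$ is #P-hard.*

*Proof.* See the Appendix. ∎

## V. Hardness of the Second Moment

### A. Gram Matrices with Small Entries

**Theorem 1.** *Computing $U(A)$ is #P-hard, even for $N\times N$ integer Gram matrices with entries of size $O(N^4)$. For every fixed $\varepsilon>0$, approximating $G(A)$ within a factor $1\pm2^{-N^\varepsilon}$ is #P-hard on the same class.*

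Notes:

- The entries may be written in unary, so the hardness does not come from large numbers.
- By binary search, deciding whether $G(A)$ is at most a given rational number is also #P-hard.

*Proof.* Given $P$, form the matrix (4) and let $\delta=1/(6n)$. Since $R(d)=0$, equations (3) and (6) give

$$J(P)=\frac{(n+3)!\,\det A}{8\,\delta^{n+3}}\ \big(\Phi(d-\delta)-\Phi(d)\big).\tag{10}$$

The right side is determined by the three numbers $U(A)$, $U(A_d)$ and $U(A_{d-\delta})$. After multiplication by $12n$, each of the three matrices has integer entries of size $O(n^4)$. The first assertion now follows from Lemma 3.

The coefficients of the three numbers in (10) have size $2^{O(n\log(n+1))}$. Since $J(P)$ is an integer, it suffices to know these numbers within $2^{-Cn^2}$, for a suitable constant $C$. Pad each integer matrix with an identity block, up to a dimension $N\ge n+2$ that is polynomial in $n$ and satisfies

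$$2^{-N^\varepsilon}\le 2^{-Cn^2}N^{-C}.$$

Padding adds a known amount to $U$, and the resulting $U$ is $O(N^5)$. The factor $N(\det)^{1/N}$ relating $U$ to $G$ can be computed to polynomially many bits. For $C$ large enough, the stated approximation of $G$ therefore yields $J(P)$. ∎

### B. Lattices with a Linear-Time Decoder

When $A$ is diagonal, the lattice $A_w$ is the union of two cosets of an orthogonal lattice. We call it *body-centered*. A closest point is found by rounding in each coset.

**Theorem 2.** *Computing $U$ is #P-hard for body-centered lattices with rational Gram matrices written in binary.*

*Proof.* Let $A=\operatorname{diag}(4a_1,\dots,4a_m)$, where the $a_i$ are positive integers. For $y\in[-\frac12,\frac12]^m$,

$$\Delta(y)=\sum_i a_i(1-4|y_i|).$$

The variables $1-4|y_i|$ are independent and uniform on $[-1,1]$. Integrating one variable at a time gives

$$R(w)=\frac{2}{(m+2)!\,2^m\prod_i a_i}\sum_{\sigma\in\{\pm1\}^m}\Big(\prod_i\sigma_i\Big)\big(\langle\sigma,a\rangle-w\big)_+^{m+2}.\tag{11}$$

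Fix an integer $b\ge1$, and put $h=1/(m+3)$ and $w_j=b+(j-1)h$ for $0\le j\le m+3$. All these points lie in $(b-1,b+1)$. Apply the difference operator

$$F\mapsto\sum_{j=0}^{m+3}(-1)^j\binom{m+3}{j}F(w_j)$$

to the terms $(\langle\sigma,a\rangle-w)_+^{m+2}$ of (11). There are three cases:

- If $\langle\sigma,a\rangle\le b-1$, the term vanishes at all the points.
- If $\langle\sigma,a\rangle\ge b+1$, it agrees at all the points with a polynomial of degree $m+2$, and is annihilated.
- If $\langle\sigma,a\rangle=b$, only $w_0$ contributes, and the result is $h^{m+2}$.

The operator also annihilates the constant $\mathbb E\Delta^2$ in (3). Since $U(A)=\frac13\sum_i a_i$ is known, $m+4$ evaluations of $U(A_w)$ determine the signed count

$$\sum_{\sigma:\ \langle\sigma,a\rangle=b}\ \prod_i\sigma_i .\tag{12}$$

Now let $c_1,\dots,c_r$ and $0\le T\le\sum_i c_i$ be a subset-sum instance. Put $Q=1+\sum_i c_i$ and $m=r+1$, and let

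$$a_i=c_i+Q\quad(i\le r),\qquad a_m=1+\sum_{i\le r}a_i .$$

For $0\le k\le r$ take $b=2(T+kQ)+1$. The equation $\langle\sigma,a\rangle=b$ forces $\sigma_m=1$. It then says that $X=\{i\le r:\sigma_i=1\}$ satisfies $|X|=k$ and $\sum_{i\in X}c_i=T$. All the signs in (12) equal $(-1)^{r-k}$, so we obtain the number of solutions of size $k$. Sum over $k$ and apply (F3). ∎

## VI. Hardness of the Error Probability

The error probability has no identity as simple as (3). However, it is analytic in $w$ apart from a term that is essentially proportional to $R(w)$. A finite difference of high order isolates that term.

**Theorem 3.** *Fix a rational $\mu>0$. Given a rational Gram matrix $A$ and an integer $k$ in unary, computing $P_e(A,\mu)$ within $2^{-k}$ is #P-hard.*

*Proof.* Given $P$, let $A$ and $d$ be as in Section IV-B, and let $N=n+2$. Implied constants depend only on $\mu$. Put

$$\beta=\beta(w)=\frac{\pi e\mu}{(w\det A)^{1/N}},\qquad \Psi(w)=\mathbb E\,e^{-\beta f_{A_w}}.$$

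By (1), an algorithm for $P_e(A_w,\mu)$ computes $\Psi(w)$ to any polynomial number of bits.

*The analytic part.* The first entry of (2) is the smaller one exactly when $s\le s^*$, where $s^*=(1+\Delta/w)/2$. The map $(y,s)\mapsto(y-t,1-s)$ preserves the measure and exchanges the two entries. Hence

$$\Psi(w)=2\,\mathbb E\Big[e^{-\beta f}\int_0^{\bar s}e^{-\beta ws^2}\,ds\Big],$$

where $\bar s$ is the point of $[0,1]$ nearest to $s^*$. Let $\Psi_0$ be the same expression with $s^*$ in place of $\bar s$:

$$\Psi_0(w)=2\,\mathbb E\Big[e^{-\beta f}\,s^*\int_0^1e^{-\beta w(s^*)^2r^2}\,dr\Big].$$

For real $w\ge d$ we have $\Psi(w)=\Psi_0(w)$, because $|\Delta|\le d$.

Since $d\ge5/2$, the function $\Psi_0$ extends analytically to a neighborhood of the complex disc $|w-d|\le1$. On this disc, $|\beta|$ and $|s^*|$ are $O(1)$, while $f$ and $|w|$ are $O(n^3)$. Therefore $|\Psi_0|\le2^{O(n^3)}$ there. Cauchy's estimate gives

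$$\big|\Psi_0^{(n+4)}(w)\big|\le2^{O(n^3)}\qquad\text{for real }w\text{ with }|w-d|\le\tfrac12.\tag{13}$$

*The singular part.* Let $w=d-\delta$ with $0<\delta\le1/(6n)$, and write $\epsilon=\Delta-w$. The integrands of $\Psi_0$ and $\Psi$ differ only on the events $\Delta>w$ and $\Delta<-w$. On the second event substitute $y\mapsto y-t$. This replaces $f$ by $f+\Delta$ and $\Delta$ by $-\Delta$. We obtain

$$\Psi_0(w)-\Psi(w)=2\,\mathbb E\Big[\mathbf 1_{\{\epsilon>0\}}\,e^{-\beta f}\int_0^{\epsilon/(2w)}e^{-\beta w(1+r^2)}\big(e^{-2\beta wr}-e^{-\beta\epsilon}\big)\,dr\Big].$$

In this integral $0\le2wr\le\epsilon\le\delta$ and $wr^2\le\delta$. By Lemma 2 we also have $f\le\delta$. By the mean value theorem, the integrand, including the factor $e^{-\beta f}$, equals $\beta e^{-\beta w}(\epsilon-2wr)$ times a number in $[e^{-3\beta\delta},1]$. Since

$$\int_0^{\epsilon/(2w)}(\epsilon-2wr)\,dr=\frac{\epsilon^2}{4w},$$

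equation (6) gives

$$\Psi_0(w)-\Psi(w)=\frac{\beta e^{-\beta w}}{2w}R(w)\,(1+O(\delta))=\kappa\,\delta^{n+3}J(P)\,(1+O(\delta)),\tag{14}$$

where

$$\kappa=\frac{2\beta e^{-\beta w}}{w\,(n+3)!\,\det A}\ \ge\ 2^{-O(n^3)}.$$

*Extraction.* Assume also that $(n+4)\delta\le\frac12$, and put $w_j=d+(j-1)\delta$ and

$$D=\sum_{j=0}^{n+4}(-1)^j\binom{n+4}{j}\Psi(w_j).$$

By (13), the same sum for $\Psi_0$ has absolute value at most $\delta^{n+4}2^{O(n^3)}$. The two functions agree at $w_1,\dots,w_{n+4}$, and (14) applies at $w_0$. Using $J(P)\le2^nn!$, we conclude that

$$\Big|J(P)+\frac{D}{\kappa\,\delta^{n+3}}\Big|\le\delta\,2^{O(n^3)}.$$

Choose $\delta=2^{-Cn^3}$, with the integer $C$ large enough that the right side is below $1/4$. The matrices $A_{w_j}$ have polynomial bit length. Computing $\kappa$ and the values $\Psi(w_j)$ within $2^{-C'n^4}$, for a suitable constant $C'$, and rounding then gives $J(P)$. Lemma 3 completes the proof. ∎

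## VII. Upper Bounds

**Theorem 4.**

*(a) Given $A$, a rational $\mu>0$, and $k$ in unary, both $U(A)$ and $P_e(A,\mu)$ can be computed within $2^{-k}$ in polynomial time with a #P oracle.*

*(b) Given $A$ and $k$ in unary, $G(A)$ can be approximated within a factor $1\pm1/k$ in randomized polynomial time with an NP oracle. Hence this problem is not #P-hard unless the polynomial hierarchy collapses.*

*Proof.* (a) The functions $f_A$ and $e^{-\beta f_A}$ are Lipschitz with constants $2^{\mathrm{poly}}$. The factor $(e\mu)^{N/2}$ in (1) is also at most $2^{\mathrm{poly}}$. It therefore suffices to average these functions over a dyadic grid whose points have polynomially many bits.

At a grid point, $f_A$ can be computed exactly by binary search with an NP oracle. After scaling and rounding, the required quantity is a sum, over all strings of a given polynomial length, of a nonnegative integer-valued function in $\mathrm{FP}^{\mathrm{NP}}$. Such a sum is in $\#\mathrm P^{\mathrm{NP}}$. Now apply (F4).

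(b) We use the standard comparison between the typical and the largest distance to a lattice (cf. [8]). Let $h$ maximize $f_A$. The function $\sqrt{f_A}$ is subadditive, so

$$f_A(h)\le2f_A(y)+2f_A(h-y).$$

Averaging over $y$ gives $\max f_A\le4U(A)$. By Hoeffding's inequality, the mean of $f_A$ at $O(k^2)$ random points of a fine enough grid has relative error at most $1/(2k)$ with probability at least $2/3$. Each value is computed with the NP oracle.

If the problem were #P-hard, (F4) would give $\mathrm{PH}\subseteq\mathrm{BPP}^{\mathrm{NP}}$, and the hierarchy would collapse. ∎

## VIII. Summary

High-precision evaluation of the second moment of a lattice, or of its error probability at a fixed volume-to-noise ratio, is polynomial-time equivalent to computing #P functions. For the second moment, neither small entries nor an efficient decoder removes the difficulty.

The reductions use exponentially small features of the Voronoi cell, so they do not limit Monte Carlo estimation at moderate precision. We do not know whether approximating the second moment within a factor $1+1/\mathrm{poly}(N)$ is NP-hard. We also do not know whether Theorem 3 holds for Gram matrices with polynomially bounded integer entries.

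## Appendix: Proof of Lemma 3

Let $|P|=n\ge1$. Let $P_k$ be the disjoint union of $P$ and a chain of $k$ elements, with no relations between the two parts. Put

$$c_s=\sum_{|X|=s}e(X)\,e(P\setminus X).$$

Then $c_s=c_{n-s}$ and $c_0=e(P)$.

The disjoint union of an $s$-element poset $X$ and a $j$-element chain has $\binom{s+j}{j}e(X)$ linear extensions. Therefore

$$J(P_k)=\sum_{s=0}^nc_s\,p_k(s),\qquad p_k(s)=\sum_{j=0}^k\binom kj\binom{s+j}{j}\binom{n-s+k-j}{k-j}.$$

The function $p_k$ is a polynomial in $s$ of degree at most $k$. The substitution $j\mapsto k-j$ shows that $p_k(n-s)=p_k(s)$. For $k=2l$, the coefficient of $s^k$ is

$$\frac1{k!}\sum_{j=0}^k(-1)^{k-j}\binom kj^2=\frac{(-1)^l}{(2l)!}\binom{2l}{l}\ne0 .$$

So $p_{2l}$ is a polynomial of degree exactly $l$ in $(s-n/2)^2$.

The numbers $(s-n/2)^2$ are distinct for $0\le s\le\lfloor n/2\rfloor$. Hence the matrix $\big(p_{2l}(s)\big)$, with $0\le l,s\le\lfloor n/2\rfloor$, is nonsingular. Its entries have polynomial bit length. From the values $J(P_0),J(P_2),\dots,J(P_{2\lfloor n/2\rfloor})$ we can thus solve in polynomial time for $c_0+c_n=2e(P)$. The lemma follows from (F1). ∎
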